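# Virial coefficients of all orders for the highly polarized Fermi gas with unequal masses at unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ identical fermions and one atom of a second species, coupled by a zero-range interaction with infinite scattering length. For every $n$ and every mass ratio at which this system is strictly stable, we express its virial coefficient as a geometrically convergent series of explicit finite-dimensional integrals. The series applies to both the trapped and the homogeneous gas. It shows that the coefficients are analytic in the mass ratio and in the square of the trapping frequency. For a heavy minority atom, we obtain all coefficients in closed form through first order in the inverse mass ratio, and we sum the corresponding terms of the equation of state to all orders in the majority fugacity.

## I. Introduction

The virial expansion connects the thermodynamics of a resonant Fermi gas to its few-body spectra [1,2]. In mixtures such as $^6$Li–$^{40}$K, the coefficients at unitarity depend on the heavy-to-light mass ratio $\kappa$. Daily and Blume [3] computed the third-order coefficients $b_{1,2}$ and $b_{2,1}$ for $\kappa\le 13.61$. They also observed numerically that these are even functions of the trapping frequency.

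Gao, Endo, and Castin [4], extending Ref. [5], later gave an integral formula at third order. At fourth order, Endo and Castin conjectured a determinant formula [6] and evaluated it numerically for unequal masses [7]. Reference [7] also gives all coefficients for one minority atom of infinite mass. For equal masses, numerical results reach fifth order [8]. Binary-collision diagrams can be written down at any order [9–11], but their sum need not converge. The related series for the polaron self-energy diverges, and it has been resummed numerically by conformal mapping [12,13].

This paper treats all terms of the virial expansion that are linear in the minority fugacity, at finite masses. The minority atom may be the heavy or the light one. We establish the following.

(i) Under the stability condition stated below, each coefficient equals the Euler sum of the connected collision diagrams. The sum converges geometrically, in the trap and in the homogeneous limit.

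(ii) Each coefficient is jointly analytic in the mass ratio and the squared trapping frequency. This includes zero frequency and infinite minority mass, and it extends the evenness seen in Ref. [3] to every order.

(iii) For a heavy minority atom, the $1/\kappa$ correction to every trapped coefficient is a finite sum of elementary terms.

(iv) In the homogeneous gas, these corrections sum to one integral over two polylogarithms.

Section II derives (i) and (ii). Sections III and IV derive (iii) and (iv), and Sec. V concludes. The Appendix contains the operator estimates.

## II. Determination of the virial coefficients

### A. Model and stability condition

Let $n$ fermions of mass $m$ and one atom of mass $M$ move in isotropic traps of common frequency $\omega$. We define
$$\bar\kappa=\frac mM,\qquad u=\frac{m}{m+M},\qquad \tilde\omega=\frac{\hbar\omega}{k_BT}.$$
We set $\hbar$, $k_BT$, and the reduced mass to one, so that $\omega=\tilde\omega$.

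Let $\mathbf x_j$ be the position of fermion $j$ relative to the minority atom. With the center of mass removed, the non-interacting Hamiltonian is
$$H_0=\frac12\sum_{j,k}A_{jk}\,\mathbf p_j\cdot\mathbf p_k+\frac{\omega^2}{2}|x|_u^2,\qquad |x|_u^2=\sum_{j,k}(A^{-1})_{jk}\,\mathbf x_j\cdot\mathbf x_k. \tag{1}$$
Here $A_{jj}=1$ and $A_{jk}=u$ for $j\ne k$.

Let $Z_n$ and $Z_n^0$ be the internal partition functions with and without interactions. The virial coefficients $b_n$ are defined by
$$\sum_{n\ge0}b_nz^n=\frac{\sum_{n\ge0}Z_nz^n}{\sum_{n\ge0}Z_n^0z^n}. \tag{2}$$
In the notation of Ref. [3], $b_n=b_{n,1}$ for a heavy majority and $b_n=b_{1,n}$ for a light majority. One has $b_0=1$ and $b_1=1/[2\cosh(\tilde\omega/2)]$. The limit $\tilde\omega\to0$ is denoted by $b_n^{(0)}$.

We describe the interaction by the Skorniakov–Ter-Martirosian operator $\Lambda$. Let $\tau_j$ restrict a wave function to the plane $\mathbf x_j=0$, and let $\tau=(\tau_1,\dots,\tau_n)$. Let $h_j$ be the oscillator Hamiltonian for motion within that plane. With $R_0=(H_0-E)^{-1}$, the interacting resolvent is
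$$R=R_0+G\Lambda^{-1}G^T,\qquad G=R_0\tau^\dagger,\quad G^T=\tau R_0,\quad \Lambda=D-V. \tag{3}$$

The operator $\Lambda$ acts on amplitudes $\xi=(\xi_1,\dots,\xi_n)$ for which $\tau^\dagger\xi$ is antisymmetric. It equals $-\tau R_0\tau^\dagger$ after a divergent constant, independent of $E$, $\omega$, and $u$, is removed from the diagonal. Its off-diagonal part is given by $V_{jk}=\tau_jR_0\tau_k^\dagger$ for $j\neq k$. Its diagonal part is $D_j=d(h_j-E)$, where [14]
$$d(x)=\frac{\sqrt\omega}{\pi}\,\frac{\Gamma(\frac34+\frac{x}{2\omega})}{\Gamma(\frac14+\frac{x}{2\omega})},\qquad \frac1{d(x)}=\int_0^\infty ds\,e^{-xs}\,\mathcal T(s),\qquad \mathcal T(s)=\sqrt{\frac{2\pi\omega}{\sinh\omega s}}. \tag{4}$$

A subscript $f$ denotes free space, $\omega=0$. We call a mass ratio *strictly stable* if, for $n$ and all smaller fermion numbers,
$$\Lambda_f(E)\ge c_0\,D_f(E)\quad\text{for }E<0,\text{ with some }c_0>0. \tag{S}$$
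This condition says that the system lies strictly below its Efimov thresholds. It is known in the following ranges.

- For $n=2$, it holds for $\bar\kappa<13.607$ [15].
- For all $n$, Theorem 1 of Ref. [16] gives (S) for $M/m\ge0.36$. The constant in that theorem is evaluated numerically; its analytic bound suffices for $M/m\geq1.76$.
- Numerical solutions put the thresholds at $\bar\kappa=13.384$ for $n=3$ [17] and $13.279$ for $n=4$ [18].

Changing $u$ by $\delta u$ changes $\Lambda_f$ by $O(\delta u)$ relative to $D_f$. Hence (S) is an open condition. It also holds at $u=0$, since $c_0\to1$ as $M\to\infty$ [16]. As in Ref. [3], no few-body resonance is imposed.

### B. Collision diagrams

Since $\partial_E\Lambda=-G^TG$, Eq. (3) gives $\mathrm{Tr}(R-R_0)=-\partial_E\ln\det\Lambda$. We introduce a counting parameter $\lambda$ and define $F_n(\lambda)$ as the inverse Laplace transform of
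$$-\partial_E\ln\det(D-\lambda V)$$
at unit inverse temperature. The Appendix makes this definition precise. In particular, $F_n(1)=Z_n-Z_n^0$.

The $\lambda^0$ term of $F_n$ describes one interacting pair and $n-1$ free fermions, and equals $b_1Z^0_{n-1}$. The $\lambda^p$ term comes from $p^{-1}\partial_E\mathrm{Tr}(D^{-1}V)^p$. By Eq. (4), it equals
$$\frac1p\sum_{\pi\in S_n}\frac{\mathrm{sgn}\,\pi}{n!}\sum_{j_1,\dots,j_p}\int d^ps\,d^pt\;\delta\Big(1-\sum_k(s_k+t_k)\Big)\,\mathrm{Tr}\Big[\prod_{k=1}^p\big(\mathcal T(s_k)e^{-s_kh_{j_k}}\tau_{j_k}e^{-t_kH_0}\tau_{j_{k+1}}^\dagger\big)P_\pi\Big]. \tag{5}$$
Here $P_\pi$ permutes the fermions, $j_{p+1}=\pi(j_1)$, and $j_k\ne j_{k+1}$. Each term is a diagram with $p$ collisions of durations $s_k$. Apart from $\mathrm{sgn}\,\pi$, its integrand in position space is a positive Gaussian.

We call a diagram *connected* if every cycle of $\pi$ contains a colliding fermion. Let $I_p$ be the sum of the connected terms of Eq. (5). When the center of mass is restored, the cycles without collisions decouple. They sum to the denominator of Eq. (2). Thus, if $Z_n$ is replaced by $Z_n^0+F_n(\lambda)$ in Eq. (2), the resulting coefficients are
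$$b_n(\lambda)=\sum_{p\ge1}I_p\lambda^p\qquad(n\ge2). \tag{6}$$

At $\omega=0$, the Gaussian integrals take a compact form. Let collision $k$ occupy the time interval $[a_k,a_k+s_k]$, with
$$0=a_1<a_1+s_1<a_2<\dots<a_p+s_p<1.$$
The fermion that leaves collision $k$ next enters collision $\sigma(k)$, after crossing the time origin $n_k$ times. Its line has length $\ell_k=a_{\sigma(k)}+n_k-a_k-s_k$. The allowed diagrams satisfy three rules:

- $\sigma\in S_p$, the $n_k$ are non-negative integers, and $\sum_kn_k=n$.
- $n_k\ge1$ whenever $\sigma(k)\le k$.
- No line runs directly to the next collision. This excludes $(\sigma(k),n_k)=(k+1,0)$ and $(\sigma(p),n_p)=(1,1)$.

Each such diagram has $n!$ labelings. Its sign is $(-1)^{n-\mathrm{cyc}(\sigma)}$, where $\mathrm{cyc}(\sigma)$ is the number of cycles of $\sigma$.

Let $\chi_k(t)$ count how often line $k$ passes the time $t$ modulo 1. Let $\mathbb 1_c(t)$ equal one during collisions and zero otherwise. The matrix of the kinetic energy is $(1-u)\delta_{jk}+u$ between collisions and $(1-u)\delta_{jk}+u(1-u)$ during them. If line $k$ carries momentum $\mathbf q_k$, the exponent is therefore $-\frac12\sum N_{kl}\,\mathbf q_k\cdot\mathbf q_l$, with
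$$N_{kl}=(1-u)\ell_k\delta_{kl}+u\int_0^1\big[1-u\mathbb 1_c(t)\big]\chi_k(t)\chi_l(t)\,dt. \tag{7}$$
Integration over the $p$ momenta gives
$$I_p\big|_{\tilde\omega=0}=\frac1{p\,(2\pi)^p}\sum_{\sigma,\{n_k\}}(-1)^{n-\mathrm{cyc}(\sigma)}\int\frac{ds_1\cdots ds_p\;da_2\cdots da_p}{\sqrt{s_1\cdots s_p}\;(\det N)^{3/2}}. \tag{8}$$

For example, at $p=1$ one has $\det N=g(n-gs_1)$ with $g=1+(n-1)u$. This gives
$$I_1\big|_{\tilde\omega=0}=\frac{(-1)^{n-1}}{\pi n\sqrt{(n-1)(1-u)}\,[1+(n-1)u]^{3/2}}.$$

For $n=2$, Eq. (6) is the expansion of the logarithm in the third-order formula of Ref. [4]. At equal masses the three-body collision series has radius of convergence $3\sqrt3/(2\pi)<1$ [13], so a resummation is needed.

### C. Convergence of the Euler series

Our main result is the following.

*Let $n\ge2$ and assume (S). There is a $q_0$ such that, for every $q\ge q_0$ and every $\tilde\omega\ge0$,*
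$$\boxed{\;b_n=\sum_{k=1}^\infty c_k,\qquad c_k=\frac1{(1+q)^k}\sum_{p=1}^k\binom{k-1}{p-1}q^{k-p}I_p.\;} \tag{9}$$
*The terms $c_k$ decay geometrically, uniformly for bounded $\tilde\omega$. Moreover, $b_n$ is analytic in $(u,\tilde\omega^2)$ near every point with strictly stable $u\ge0$ and $\tilde\omega\ge0$.*

The proof has three steps. Below, $C$ denotes constants that may depend on $n$ but not on $p$ or $k$. We write $y=\tilde\omega^2$.

**Step 1: real $y>0$.** Put $w=(1+q)\lambda/(1+q\lambda)$. The Appendix shows that $F_n$ is analytic and bounded for $|w|\le1/\theta$, with some $\theta<1$ that does not depend on $y$. The same then holds for $b_n(\lambda)$, which is a finite linear combination of $1,F_1,\dots,F_n$.

Substituting $\lambda=w/(1+q-qw)$ in Eq. (6) gives $b_n(\lambda)=\sum_kc_kw^k$. The point $\lambda=1$ corresponds to $w=1$. Cauchy's inequality therefore proves Eq. (9) for $y>0$, with
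$$|c_k|\le C\theta^k. \tag{10}$$
The bound is locally uniform in real $u$ and $y>0$. Its prefactor is not controlled as $y\to0$, because it also bounds disconnected diagrams. The remaining steps remove this defect.

**Step 2: complex $u$ and $y$.** In position space, a diagram is an integral over at most $6np$ coordinates of a product of $2p$ oscillator kernels. A time slice of duration $t$ with end points $x,x'$ contributes the exponent
$$-\frac{\omega}{2\sinh\omega t}\,|x-x'|_u^2-\frac\omega2\tanh\frac{\omega t}{2}\,\big(|x|_u^2+|x'|_u^2\big). \tag{11}$$
The colliding coordinate is set to zero in a collision slice. Equation (11) and the prefactors are analytic in $u$ and $y$.

Fix a strictly stable $u_0$ and any $y_0\ge0$. Let complex $(u,y)$ satisfy $|u-u_0|\le\delta$ and $|y-y_0|\le\delta$, and compare with the real point $(u_0,y_0+\delta)$. The prefactors differ by a factor of at most $C^p$. The total exponents differ by at most
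$$C\delta\sum_{\rm slices}\Big[\frac{|x-x'|^2}{t}+t\big(|x|^2+|x'|^2\big)\Big]. \tag{12}$$

In a connected diagram, every coordinate lies on a line that reaches the origin within a time $n$. The Cauchy–Schwarz inequality gives
$$|\mathbf x_j|^2\le n\sum_{\rm slices}\frac{|x-x'|^2}{t}.$$
Since the durations sum to one, Eq. (12) is bounded by a multiple of $\delta\sum|x-x'|^2/t$. For small $\delta$, independent of the diagram, it is at most half the magnitude of the exponent at the real point.

Halving a Gaussian exponent multiplies the integral by at most $2^{3np}$. Each connected diagram is therefore analytic, and its modulus is at most $C^p$ times its value at the real point. The Appendix bounds the sum of these positive values by $C^p$. Consequently $c_k$ is analytic, and
$$|c_k(u,y)|\le C^k\qquad\text{for }|u-u_0|\le\delta,\ |y-y_0|\le\delta. \tag{13}$$

**Step 3: interpolation.** We use the two-constants theorem with Beurling's estimate [19]. Suppose a function is analytic and bounded by $B$ in a disk of radius $\delta$. Suppose it is bounded by $B'\le B$ on a radial segment running from distance $\epsilon$ to the boundary. Then within distance $\epsilon$ of the center it is bounded by $B'^{\,1-\alpha}B^\alpha$, where $\alpha=O(\sqrt{\epsilon/\delta})$.

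For real $u\in[u_0,u_0+\delta]$, apply this in $y$. Use Eq. (13) on the disk and Eq. (10) on the segment $[y_0+\epsilon,y_0+\delta]$. Then apply it again in $u$. For $|u-u_0|\le\epsilon$ and $|y-y_0|\le\epsilon$, the result is
$$|c_k(u,y)|\le C_\epsilon\big[\theta^{(1-\alpha)^2}C^{2\alpha}\big]^k.$$
Neither $\theta$ nor $C$ depends on $\epsilon$, so the bracket is smaller than one for small $\epsilon$.

The series (9) thus converges uniformly in a complex neighborhood of $(u_0,y_0)$. Its sum is analytic and equals $b_n$ for real $u\ge0$ and $y>0$. The choice $y_0=0$ shows that $b_n^{(0)}$ exists and is given by Eqs. (8) and (9). It also shows that $b_n$ has a convergent expansion in even powers of $\tilde\omega$. This completes the proof.

The result extends to a finite scattering length $a_s$, for which $D$ becomes $D-1/(2\pi a_s)$. The extra constant is harmless in the Appendix if the contour is placed far enough to the left. The function $\mathcal T$ becomes the convolution series $\sum_{j\ge0}(2\pi a_s)^{-j}\mathcal T^{*(j+1)}$. This is analytic in $y$ and bounded by a multiple of $s^{-1/2}$ for $s\le1$, so Step 2 still applies. In Eq. (8), each collision acquires the factor
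$$1+\sqrt\pi\,x_se^{x_s^2}\,\mathrm{erfc}(-x_s),\qquad x_s=\frac{1}{a_s}\sqrt{\frac s2}.$$

## III. Thermodynamics of the trapped gas with heavy minority atoms

We return to unitarity and take $M>m$, so that $u=1/(\kappa+1)$. The part of the grand potential linear in the heavy fugacity $z_1$ is $-k_BT\,Q_{1,0}\,z_1\sum_nb_nz^n$. Here $z$ is the light fugacity and $Q_{1,0}$ is the one-particle partition function. We show that, coefficient by coefficient,
$$\sum_{n\ge0}b_nz^n=W_0(z)\,[1+u\,\phi(z)]+O(u^2), \tag{14}$$
where
$$W_0(z)=\prod_{\nu=0}^\infty\frac{1+ze^{-(2\nu+1/2)\tilde\omega}}{1+ze^{-(2\nu+3/2)\tilde\omega}}$$
and
$$\boxed{\;\phi(z)=\frac{2\tilde\omega}{\pi}\sum_{n=2}^\infty\frac{(-z)^n}{\sinh^2(n\tilde\omega)}\sum_{k=1}^{n-1}\frac{\sinh^{3/2}[(n-k)\tilde\omega]}{\sinh^{1/2}(k\tilde\omega)}.\;} \tag{15}$$
By Sec. II C, the remainder for each fixed $n$ is uniform as $\tilde\omega\to0$.

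At $u=0$ the fermions are independent. The interaction only lowers their $s$-wave levels from $(2\nu+3/2)\omega$ to $(2\nu+1/2)\omega$. This gives $W_0$, the infinite-mass result [7].

The constant removed from $\Lambda$ does not depend on $u$. Differentiation of Eq. (3) therefore gives $\partial_uR=-R(\partial_uH_0)R$, so ordinary first-order perturbation theory applies. At $u=0$, Eq. (1) yields
$$\partial_uH_0=\sum_{j<k}\big(\mathbf p_j\cdot\mathbf p_k-\omega^2\,\mathbf x_j\cdot\mathbf x_k\big).$$

We evaluate its thermal average with Wick's theorem, in oscillator units. The direct term vanishes by parity. For two orbitals that both have nonzero angular momentum, $|\mathbf p_{ab}|=|\mathbf x_{ab}|$, so their exchange term also vanishes. Only pairs of an $s$ orbital $a$ and a $p$ orbital $b$ remain:
$$\phi=\tilde\omega\sum_{a,b}f_af_b\,(P_{ab}^2-X_{ab}^2),\qquad f_a=-\sum_{k\ge1}(-z)^ke^{-k\tilde\omega\varepsilon_a}. \tag{16}$$
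The sum over magnetic quantum numbers has been carried out, and
$$X_{ab}=\int_0^\infty g_a\,r\,v_b\,dr,\qquad P_{ab}=\int_0^\infty g_a\,(v_b'+v_b/r)\,dr.$$
The reduced radial functions satisfy $g_a'(0)=0$ and $v_b\simeq\gamma_br^2$ at small $r$. The energies are $\varepsilon_a=2\nu+1/2$ and $\varepsilon_b=2\nu'+5/2$, so $\Delta=\varepsilon_b-\varepsilon_a$ is an even integer.

The two radial equations give $P_{ab}=\Delta X_{ab}$. Next, the function $\psi=v_b'+v_b/r\simeq3\gamma_br$ satisfies
$$-\tfrac12\psi''+\tfrac12r^2\psi=\varepsilon_b\psi-rv_b.$$
Multiplying by $g_a$ and integrating by parts gives $\Delta P_{ab}-X_{ab}=\frac32g_a(0)\gamma_b$. Hence
$$P_{ab}^2-X_{ab}^2=\frac94\,\frac{g_a(0)^2\gamma_b^2}{\Delta^2-1}. \tag{17}$$

The radial oscillator kernels at the origin give
$$\sum_ag_a(0)^2e^{-t\varepsilon_a}=\frac{2}{\sqrt{2\pi}}\sinh^{-1/2}t,\qquad \sum_b\gamma_b^2e^{-t\varepsilon_b}=\frac{2}{3\sqrt{2\pi}}\sinh^{-5/2}t.$$
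For $0<t<L$, define
$$Y(L,t)=\sum_{a,b}(P_{ab}^2-X_{ab}^2)\,e^{-(L-t)\varepsilon_a-t\varepsilon_b}.$$
By Eq. (17), it obeys
$$(\partial_t^2-1)Y=\frac3{2\pi}\sinh^{-1/2}(L-t)\,\sinh^{-5/2}t.$$
Direct differentiation shows that one solution is
$$Y(L,t)=\frac2\pi\,\frac{\sinh^{3/2}(L-t)}{\sinh^2L\;\sinh^{1/2}t}. \tag{18}$$
Both Eq. (18) and the sum defining $Y$ are Laurent series in $e^{-2t}$. This excludes the homogeneous solutions $e^{\pm t}$. Inserting Eq. (18) in Eq. (16), with $L=n\tilde\omega$ and $t=k\tilde\omega$, proves Eq. (15).

The case $n=2$ can be checked independently. Equation (15) gives
$$\partial_ub_{1,2}\big|_{u=0}=\frac{\tilde\omega}{2\pi\sinh\tilde\omega\cosh^2\tilde\omega}. \tag{19}$$
In Ref. [3], the linear shifts of the $l=0$ hyperangular eigenvalues cancel in pairs, and there are none for $l\ge2$. The $l=1$ eigenvalues $s_{1,\nu}=2\nu+2$ shift by $\delta s_{1,\nu}=-(-1)^\nu4(\nu+1)u/(3\pi)$. The resulting change
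$$-\frac{3\tilde\omega}{2\sinh\tilde\omega}\sum_\nu\delta s_{1,\nu}\,e^{-(2\nu+2)\tilde\omega}$$
equals $u$ times Eq. (19).

## IV. Thermodynamics of the homogeneous gas with heavy minority atoms

Joint analyticity allows us to set $\tilde\omega=0$ in Eq. (14). Then $W_0=\sqrt{1+z}$, and $\phi$ becomes
$$\phi_0(z)=\frac2\pi\sum_{n=2}^\infty\frac{(-z)^n}{n^2}\sum_{k=1}^{n-1}\frac{(n-k)^{3/2}}{k^{1/2}}=\frac2\pi\int_0^z\frac{dv}{v}\,\ln\frac zv\;\mathrm{Li}_{1/2}(-v)\,\mathrm{Li}_{-3/2}(-v). \tag{20}$$
The integral follows because applying $(z\partial_z)^2$ to the series turns it into a Cauchy product. Up to $O(u^2)$, the third-, fourth-, and fifth-order coefficients are
$$b_{1,2}^{(0)}=-\frac18+\frac{u}{2\pi},$$
$$b_{1,3}^{(0)}=\frac1{16}-\frac{20\sqrt2-9}{36\pi}\,u,$$
$$b_{1,4}^{(0)}=-\frac5{128}+\frac{27+60\sqrt3-40\sqrt2}{144\pi}\,u. \tag{21}$$

The fourth-order slope, $-0.1705$, can be compared with Table 1 of Ref. [7], which rests on the conjecture of Ref. [6]. After conversion to the present normalization, the entries for $\kappa=7$, $10$, and $13.3842$ give
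$$\big(b_{1,3}^{(0)}-\tfrac1{16}\big)/u=-0.1303,\quad-0.1393,\quad-0.1456.$$
The parabola through these three points reaches $-0.170$ at $u=0$.

The homogeneous coefficients are $(1+n/\kappa)^{3/2}b_{1,n}^{(0)}$ [3]. To first order in $z_1$, the heavy atoms therefore add $k_BT\,z_1W(z)/\lambda_M^3$ to the pressure, where $\lambda_M$ is their thermal wavelength and
$$W(z)=\sqrt{1+z}\,\Big\{1+\frac1\kappa\Big[\frac{3z}{4(1+z)}+\phi_0(z)\Big]\Big\}+O(\kappa^{-2}). \tag{22}$$
The interaction free energy of one heavy atom is $-k_BT\ln W$.

Equation (22) is established for each power of $z$. Its $1/\kappa$ term continues analytically to all $z>0$, but we have not bounded the remainder there. For large $z$, the product of polylogarithms behaves as $-1/(\pi\ln z)$. The $1/\kappa$ term of the free energy then approaches
$$\frac{2\mu}{\pi^2\kappa}\ln\frac{\mu}{k_BT},$$
where $\mu$ is the chemical potential of the light atoms. The prefactor agrees with that of $\ln\kappa$ in the zero-temperature mass-gap theory, as quoted in Ref. [13].

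## V. Conclusions

We have expressed every virial coefficient with one minority atom as a convergent series, for all strictly stable mass ratios. This extends the third-order results of Refs. [3,4] to arbitrary order. For a heavy minority atom, Eqs. (15) and (20) take the all-order solution of Ref. [7] beyond infinite mass.

Several questions remain. Equation (9) sums a connected logarithmic determinant, as in the Endo–Castin conjecture, but we have not shown that it coincides with their partial-wave cutoff prescription. We have not evaluated Eq. (9) numerically or addressed the convergence of the fugacity series. Finally, the proof does not cover systems with at least two atoms of each species. Two independent resonant pairs bring the spectrum of $\Lambda_f$, relative to $D_f$, down to zero [20], so the analog of (S) fails.

## Appendix: Estimates for the collision operator

Let $u$ lie in a compact strictly stable interval and $\omega$ in a compact subset of $(0,\infty)$. We work on the line $E=-x_0-i\eta$ with $\eta$ real. We write $O[\xi]=\langle\xi|O|\xi\rangle$ and evaluate free-space operators at $E=-x_0$.

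Stirling's formula gives $d(x)\simeq\sqrt x/(\sqrt2\,\pi)$ for $\mathrm{Re}\,x\gg\omega$. For large $x_0$, it follows that $|D|\le2\,\mathrm{Re}\,D$ and that $\mathrm{Re}\,D_j$ is comparable to $|h_j-E|^{1/2}$. Operator monotonicity of the square root then gives $D_f\le C\,\mathrm{Re}\,D$.

**Bound on $V$.** By the Feynman–Kac formula, the kernel of $R_0(E)$ is bounded in modulus by the free-space kernel at $-x_0$. With $|\xi|$ taken pointwise in position space,
$$|V[\xi]|\le V_f[\,|\xi|\,]\le C_1D_f[\,|\xi|\,]\le C_1D_f[\xi]. \tag{A1}$$

For the second inequality, note that the momentum-space kernel of $(V_f)_{jk}$ is at most $C/(p_j^2+p_k^2)$, while $D_{f,j}\ge p_k/C$ for $k\neq j$. The Schur test with weight $p^{-2}$ applies, because
$$\int \frac{d^3p'}{p'^2\,(p^2+p'^2)}=\frac{2\pi^2}{p}.$$
The third inequality holds because $D_f[\xi]$ is a multiple of $\|\xi\|^2$ plus an integral of $|\xi(x)-\xi(x')|^2$ with positive weight. Antisymmetry is not used in Eq. (A1).

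**Lower bound on $\Lambda$.** The trap potential is positive, so $\mathrm{Re}\,R_0(E)\le R_{0,f}$. The subtracted constants cancel in the difference, and
$$\mathrm{Re}\,\Lambda-\Lambda_f=\tau\,(R_{0,f}-\mathrm{Re}\,R_0)\,\tau^\dagger\ge0.$$
Condition (S) gives $\mathrm{Re}\,\Lambda\ge c_0D_f$. Equation (A1) gives $\mathrm{Re}\,\Lambda\ge\mathrm{Re}\,D-C_1D_f$. A convex combination of the two yields
$$\mathrm{Re}\,\Lambda\ge c_1\,\mathrm{Re}\,D,\qquad c_1=\frac{c_0}{c_0+C_1}. \tag{A2}$$

**Invertibility.** With $G_j=R_0\tau_j^\dagger$, the imaginary parts $\mathrm{Im}\,\Lambda=\eta\,G^\dagger G$ and $\mathrm{Im}\,D_j=\eta\,G_j^\dagger G_j$ have the same sign. The ratio $\rho=\Lambda[\xi]/D[\xi]$ therefore satisfies
$$\mathrm{Re}\,\rho\ge\frac{\mathrm{Re}\,\Lambda[\xi]\;\mathrm{Re}\,D[\xi]}{|D[\xi]|^2}\ge\frac{c_1}4\equiv r_0,\qquad|\rho|\le r_1.$$
The constants $r_0$ and $r_1$ are independent of $\omega$, $\eta$, and $\xi$. For $1+q\ge r_1^2/r_0$, we obtain
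$$\Big|\frac{V[\xi]}{D[\xi]}+q\Big|^2=|1+q-\rho|^2\le(1+q)^2\theta_0^2,\qquad\theta_0^2=1-\frac{r_0}{1+q}.$$

Choose $\theta\in(\theta_0,1)$ and put $\zeta=1/\lambda$, so that $w=(1+q)/(\zeta+q)$. If $|w|\le1/\theta$, then $\zeta$ stays a fixed distance from all the values $V[\xi]/D[\xi]$. The Lax–Milgram lemma gives
$$\big\|\,|D|^{1/2}(\zeta D-V)^{-1}|D|^{1/2}\big\|\le\frac{C}{1+|\zeta|}, \tag{A3}$$
uniformly in $\eta$.

**Traces.** We define
$$F_n(\lambda)=-\int_{-\infty}^\infty\frac{d\eta}{2\pi}\,e^{-E}\;\mathrm{Tr}\,\partial_E^{\,3n+1}\big[(\zeta D-V)^{-1}\partial_E(\zeta D-V)\big]. \tag{A4}$$
The extra derivatives multiply the inverse Laplace transform by a power of the inverse temperature, which is one.

To bound the trace, we use
$$\partial_E^k\Lambda=-k!\,G^TR_0^{k-1}G,\qquad\partial_E^kD_j=-k!\,G_j^TR_0^{k-1}G_j.$$
After conjugation with $|D|^{1/2}$, the operator in Eq. (A4) is a finite sum of products. Each product contains bounded factors controlled by Eq. (A3), factors $R_0$, and factors $G_j|D|^{-1/2}$ or their transposes. Counting $R_0$ as degree 1 and the last type as degree $1/2$, each product has degree $3n+2$.

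Expansion in the $s$-wave oscillator states $\varphi_\nu$ of the pair gives
$$G_j^\dagger G_j=\sum_\nu\frac{|\varphi_\nu(0)|^2}{|h_j-E+(2\nu+\frac32)\omega|^2}\le C\,|h_j-E|^{-1/2}.$$
The squared modulus of $G_j|D|^{-1/2}$ is thus at most $C|h_j-E|^{-1}$. Both $H_0$ and $h_j$ have $O(\mathcal E^{3n})$ levels below an energy $\mathcal E$. Hölder's inequality for Schatten norms then bounds the trace norm by $C|E|^{3n-(3n+2)}=C|E|^{-2}$.

Equation (A4) therefore converges absolutely, and it defines a bounded analytic function for $|w|\le1/\theta$. The same estimates justify the cyclic permutations under the trace. These give $F_n(1)=Z_n-Z_n^0$ and the Taylor coefficients in Eq. (5).

Finally, for $|\lambda|$ below some $\lambda_0>0$, Eq. (A3) follows from Eq. (A1) alone. It then holds without antisymmetrization, and Eq. (A4) remains bounded with any $P_\pi$ inserted. Cauchy's inequality bounds the sum of all diagrams of order $p$, taken with positive signs, by $C\lambda_0^{-p}$. This is the estimate used in Step 2.
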